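\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\WIN}{\textsc{Window}}
\newcommand{\SPL}{\textsc{Split}}

\title{\bf Fully Dynamic Reachability and\\ Strong Components under Random Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Program analysis and network monitoring need the strongly connected components
of a directed graph, or the vertices reachable from a source, while edges are
inserted and deleted. For adversarial updates on sparse graphs, conditional
lower bounds exclude any polynomial gain over recomputation. We give the first
truly sublinear bounds for random updates on an \emph{arbitrary} graph. In the
model of Alberts and Henzinger (Algorithmica, 1998), an adversary fixes the
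admissible edges and the type of every update, and the updated edge is random.
If a constant fraction of the admissible edges is absent at all times, we
achieve an expected amortized update time of $O(\sqrt n\log^5 n)$ for
single-source reachability and $n^{1/2+o(1)}$ for strongly connected
components. For every graph, the time drops to $n^{o(1)}$ at almost all edge
densities.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps the answer to a graph problem up to date while
the graph changes. It is \emph{incremental} if it handles edge insertions,
\emph{decremental} if it handles deletions, and \emph{fully dynamic} if it
handles both. The connected components of an undirected graph can be maintained
fully dynamically in polylogarithmic time~\cite{HDT}. We study the two directed
counterparts of this problem. For a graph with $n$ vertices and $m$ edges,
\emph{single-source reachability} (SSR) asks for the vertices reachable from a
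fixed source~$s$. The \emph{strongly connected components} (SCCs) are the
classes of mutually reachable vertices. They are used, for example, to collapse
cyclic constraints in pointer analysis and to find deadlocks.

With only one type of update, both problems are well understood. Incremental
SSR is a plain graph search. Bernstein, Probst, and Wulff-Nilsen
(BPW)~\cite{BPW} solve both decremental problems in $O(m\log^4 n)$ expected
total time, and Chen et al.~\cite{CKLMP} maintain SCCs incrementally in
$m^{1+o(1)}$ total time. In the fully dynamic case one can recompute the answer
in $O(m+n)$ time. Algebraic methods need $O(n^{1.575})$ time per update for
SSR~\cite{San} and $O(n^{1.529})$ for SCCs~\cite{KS}. These exponents have
recently been lowered (see~\cite{MMDS}), but to our knowledge not below~$1$.
Abboud and Vassilevska Williams~\cite{AVW} showed that the strong exponential
time hypothesis excludes amortized time $O(m^{1-\varepsilon})$ on sparse
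graphs, even for counting the SCCs or the reachable vertices. Further
conditional lower bounds appear in~\cite{HKNS}.

These lower bounds use carefully chosen updates, and much better running times
are observed in experiments~\cite{HHS}. Average-case analysis of dynamic graph
algorithms goes back to Nikoletseas et al.~\cite{NRSY} and to Alberts and
Henzinger~\cite{AH}. In the model of the latter, an adversary chooses a
\emph{host graph} of admissible edges and decides which updates are insertions.
Only the updated edge is random. The host matters: it may have long paths,
bottlenecks and sharp thresholds that a uniformly random graph lacks. Alberts
and Henzinger analyzed undirected problems such as connectivity, spanning
forests and matching. Later work on random and smoothed
updates~\cite{HLS,MP} draws the random edges from the complete graph, and shows
that some problems are then as hard as in the worst case.

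For SSR, an expected update time of $O(n)$ is easy in this model. One keeps a
search tree and rebuilds it when necessary, which happens with probability
$O(n/m)$. On sparse graphs this is no better than recomputation. The question
is thus whether random updates allow time $O(n^{1-\varepsilon})$ on arbitrary
hosts. We know of no earlier bound of this form for SSR or for SCCs.

We obtain the following results. All times are expected and amortized, and the
answers are always correct.
\begin{itemize}
\item On every host, SSR can be maintained in $O(\sqrt{n/\varepsilon}\,\log^5n)$
  and SCCs in $n^{1/2+o(1)}/\sqrt\varepsilon$ time per update, as long as an
  $\varepsilon$-fraction of the host edges is absent
  (cf.~Section~\ref{sec:win}). The same holds for sliding windows over a
  randomly ordered stream of the host edges.
\item On every host, the time is polylogarithmic for SSR and $n^{o(1)}$ for
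  SCCs at almost all edge densities, and also when the update types are random
  with a constant bias towards insertions (cf.~Section~\ref{sec:win}).
\item Our SCC algorithm lists the edges that start or cease to lie on a cycle.
  Among algorithms that do so, it is optimal up to a factor $n^{o(1)}$ on every
  single host, under the worst choice of update types. Some hosts force
  $\Omega(n^{0.3})$ time even when a third of the edges is absent
  (cf.~Section~\ref{sec:lower}).
\end{itemize}

The algorithm divides time recursively and discards the edges whose status is
fixed throughout a time interval. This scheme is known from \emph{offline}
algorithms~\cite{Tar,Epp}. To run it online, we extend the structure of BPW so
that it pays for an edge only once that edge becomes relevant. The analysis
charges the work to the expected increments of a monotone reachability count.
Ajwani and Friedrich~\cite{AF} used such a charging, with the potential
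of~\cite{KB}, for random insertions into a complete acyclic graph.

Section~\ref{sec:algo} presents the algorithms and Section~\ref{sec:model} the
random model. Sections~\ref{sec:win} and~\ref{sec:split} bound the runtime on
any update sequence in terms of its ``undecided edges'', and
Section~\ref{sec:undec} counts these edges for random updates. The lower bounds
follow in Section~\ref{sec:lower}.

\section{Algorithms}
\label{sec:algo}

We fix some notation and then describe the main algorithm \WIN\ and its
subroutine \SPL. Graphs are directed, may have parallel edges, and are
identified with their edge sets. Each edge has two \emph{ends}, its tail and
its head, and each end is located at a vertex. We write $u\leadsto v$ if $v$ is
reachable from~$u$. Logarithms are binary and $n\ge2$.

We treat both problems at once. In \emph{plain mode}, the \emph{blocks} of a
loopless graph $X$ are its SCCs. In \emph{rooted mode}, they are the SCC of $s$
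and the remaining single vertices. The \emph{core} $K(X)$ consists of the edges
of $X$ with both ends in one block. These are the edges on closed walks, which
in rooted mode must pass through~$s$. The core is monotone in $X$, and each
block is strongly connected by core edges.

The input is a sequence $G_0,\dots,G_T$ of loopless graphs on the same $n$
vertices, each with at most $n^2$ edges. Update $t$ turns $G_{t-1}$ into $G_t$
by inserting or deleting one edge. An edge that is inserted again counts as a
new edge. The task is to list the changes of $K(G_t)$ after each update.

This solves both problems. For SSR we use rooted mode and add a
\emph{permanent} edge $(v,s)$ for each $v\ne s$. Then $s\leadsto v$ if and only
if this edge is in the core, so queries take constant time. For SCCs we use
plain mode and store the core, without directions, in the deterministic
connectivity structure of~\cite{HDT}. At an amortized cost of $O(\log^2 n)$ per
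change, it maintains the number of SCCs and tests in $O(\log n)$ time whether
two vertices are in the same SCC.

\paragraph{Window.}
Let $\Lambda$ be the least power of two with $\Lambda\ge n^2$. The
\emph{windows} are the time intervals $[k\ell,(k+1)\ell]\cap[0,T]$ with
$\ell\in\{1,2,4,\dots,\Lambda\}$ and $0\le k\ell<T$. They form binary trees in
the obvious way. For a window $J$ starting at time $b$ and for $t\in J$, put
\[
  L_J(t):=\bigcap_{b\le \tau\le t}G_\tau,\qquad
  U_J(t):=\bigcup_{b\le \tau\le t}G_\tau,\qquad
  Q_J(t):=K(U_J(t))\setminus K(L_J(t)).
\]
The edges of $Q_J(t)$ are \emph{undecided}. This set is initially empty and
only grows. We write $Q_J$ for its final value. For $J=[t-1,t]$ it is the
symmetric difference of $K(G_{t-1})$ and $K(G_t)$, which is the required output.

Each topmost window $J$ gets a dummy parent $I$ with $L_I(t):=\emptyset$ and
$U_I(t):=Q_I(t):=U_J(t)$. Then every window $J$, with start $b$ and parent $I$,
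satisfies
\begin{equation}\label{eq:nest}
\begin{gathered}
  L_I(t)\subseteq L_J(t)\subseteq G_b\subseteq U_J(t)\subseteq U_I(t),\\
  K(U_I(t))\subseteq K(L_I(t))\cup Q_I(t)
\end{gathered}
\end{equation}
for $t\in J$. Hence $Q_J(t)\subseteq Q_I(t)$, and $J$ will only look at the
undecided edges of its parent.

An edge of $Q_I(t)\setminus Q_I(t-1)$ \emph{falls} in $I$ if it belongs to
$K(L_I(t-1))$, and \emph{rises} otherwise. Every window $I$ keeps a \emph{name}
for each end of an edge of $Q_I(t)$. Two ends have the same name if and only if
they lie in the same block of $L_I(t)$. In rooted mode, the block of $s$ is
named $s$, any other block $\{v\}$ is named $v$, and there is one additional
\emph{special end} at~$s$. At update $t$, the window sends its current child a
\emph{report} in two parts:
\begin{enumerate}
\item the new undecided edges, each marked as falling or rising, with the names
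  of their ends with respect to $L_I(t-1)$;
\item a sequence of \emph{renamings} that leads to the names for $L_I(t)$. Each
  of them gives a fresh name to a listed set of equally named ends.
\end{enumerate}
A dummy parent names every end by its vertex and reports every inserted edge as
rising.

A window $J$ with start $b$ is set up just before update $b+1$ is processed. It
computes its own reports from those of its parent $I$ by means of two auxiliary
graphs.

The \emph{lower graph} $M_J$ has a vertex for each name that $I$ uses. For each
end named by $I$, it has a \emph{marker} loop at the corresponding vertex. It
also has a \emph{copy} of each edge of $Q_I(b)\cap G_b$ and of each edge that
falls in $I$ after time~$b$. The copy joins the names of the two ends. Part~1
of a report only adds loops to $M_J$, because the ends of a falling edge still
have equal names. A renaming in part~2 splits a vertex: the markers of the
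listed ends and the corresponding ends of copies move to a new vertex. (If
nothing stays behind, the vertex is merely relabelled.) Finally, if update $t$
deletes an edge that has a copy, we split off the head of the copy to a private
vertex, where it stays. This copy is then \emph{dead} and lies on no cycle. The
SCCs of $M_J$ are maintained by \SPL.

The \emph{upper graph} $W_J$ has as vertices the locations of the ends named
by~$I$. It contains the edges of $Q_I(t)\cap U_J(t)$. The ends are entered one
at a time, at the set-up and in part~1 of each report. If an end at a new
vertex $v$ has the same name as an earlier end, located at $u$, we add the two
\emph{links} $(u,v)$ and $(v,u)$, for one such~$u$. Nothing is ever deleted
from $W_J$, and we maintain $K(W_J)$ incrementally.
Theorem~\ref{thm:general} shows how the report of $J$ is read off these graphs.

\paragraph{Split.}
This subroutine maintains the SCCs of an initially empty graph $M$ under two
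operations. One adds a loop at an old or a new vertex. The other \emph{splits}
a vertex by moving a listed nonempty proper subset of its ends to a new vertex.
At most $10n^2$ edges are ever created. An initial graph can be built by adding
all edges as loops at one vertex and splitting off the other vertices.

We follow the hierarchy of BPW~\cite{BPW}, which combines the distance labels
of Even and Shiloach~\cite{ES}, the random roots of Roditty and
Zwick~\cite{RZ}, and the separators of Chechik et al.~\cite{CHILP}. Its inner
levels already process splits. Here edges also arrive late, so components can
grow again. This requires different weights and a different analysis of the
roots, and we give the construction in full.

Set $\lambda:=\lceil\log(40n^2)\rceil$, $\eta:=1/(40\lambda)$, and
$R:=40\lambda^2$. We keep graphs $M=M_0,M_1,\dots,M_\lambda$ with the same
edges. \emph{Stage} $i<\lambda$ partitions the vertices of $M_i$ into
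\emph{clusters}, and these are the vertices of $M_{i+1}$. In each $M_i$, an
edge is \emph{short} (length~$0$) or \emph{long} (length~$1$). New loops are
short, but in $M_0$ they are made long at once. Stage $i$ handles one operation
on $M_i$ at a time and passes the resulting operations on $M_{i+1}$ to the next
stage.

In stage $i$, each end of a short edge of $M_i$ carries one \emph{token}, and
each end of a long edge carries $2^i$ tokens. Let $w(B)$ be the number of
tokens in a vertex set~$B$. For a vertex $v$ of a cluster $C$, let $B_d$ be the
set of vertices with distance at most $d$ to $v$ in $M_i[C]$. Its
\emph{boundary} $\partial B_d$ is the set of edges from $C\setminus B_d$ to
$B_d$. The \emph{in-ball} of $v$ is the first of $B_0,B_1,\dots$ with
\begin{equation}\label{eq:ball}
  2^i\,|\partial B_d|\le\eta\,w(B_d).
\end{equation}
Out-balls and their boundaries are defined with all directions reversed. A ball
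$B$ is \emph{light} if $w(B)\le\frac34w(C)$ and \emph{heavy} otherwise. The
stage uses three procedures.
\begin{itemize}
\item To \emph{carve} a light ball $B$, make its boundary edges long in
  $M_{i+1}$, where they are loops. Then split $B$ off the vertex $C$ of
  $M_{i+1}$ by listing the ends in~$B$. The rest continues as the cluster $C$,
  and $B$ is a new cluster.
\item To \emph{settle} $C$, take any $v\in C$ and compute its in-ball and its
  out-ball in lockstep. As soon as one of them is complete and light, carve it
  and start again. If both are heavy, choose a uniformly random token $r$ in
  $C$ and begin an epoch.
\item During an \emph{epoch}, the \emph{root} is the vertex holding~$r$.
  Maintain the distances from and to the root in $M_i[C]$ up to $5R$. Whenever
  a vertex has distance more than $5R$ from (to) the root, compute its in-ball
  (out-ball). If the ball is light, carve it and continue. Otherwise end the
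  epoch and settle~$C$.
\end{itemize}
Both parts of a split vertex stay in its cluster. A loop at a new vertex forms
a new cluster. Every new cluster is settled.

\section{Random Update Model}
\label{sec:model}

The host $H$ has $n$ vertices and $N\ge1$ edges, with no loops or parallel
edges. A \emph{pattern} is a sequence $\emptyset=P_0,P_1,\dots,P_T$ of subsets
of $\{1,\dots,N\}$ in which consecutive sets differ in exactly one element. The
adversary chooses the host and the pattern. Then a uniformly random bijection
$\pi$ from $\{1,\dots,N\}$ to the edges of $H$ is drawn, and $G_t:=\pi(P_t)$.
In rooted mode the permanent edges are added. We set $m_t:=|P_t|$. The
algorithm knows neither the host edges nor the pattern.

In the model of Alberts and Henzinger~\cite{AH}, the update types are fixed in
advance. An insertion adds a uniformly random absent host edge, and a deletion
removes a uniformly random present one. This process is invariant under
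permutations of the edges. It is therefore a mixture of patterns with the same
numbers $m_t$, and our bounds apply to it. Patterns also cover other deletion
rules, such as always deleting the oldest edge.

Let $H_j$ be a uniformly random set of $j$ host edges, together with the
permanent edges in rooted mode. Our potential function is
\[
  F(j):=\Ex{\text{number of host edges in }K(H_j)},
\]
with $F(j):=0$ for $j<0$ and $F(j):=F(N)$ for $j>N$. It is nondecreasing, and
$F(j)\le j$ for $j\ge0$. We define
\[
  \Delta:=\max_j\big(F(j+1)-F(j)\big),\qquad
  c(j):=1+\max_{\ell\ge1}\frac{F(j+\ell)-F(j-\ell)}{\ell}.
\]

\section{Analysis of Window}
\label{sec:win}

A window pays only for the undecided edges of its parent. Under random updates,
the intersection and the union of the graphs in a window of length $\ell$ are
uniformly random edge sets whose sizes differ by at most~$\ell$. Reachability
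cannot have an arbitrarily sharp threshold, so these two graphs have similar
cores when $\ell$ is small.

Theorem~\ref{thm:general} below bounds the runtime in terms of $\sum_J|Q_J|$.
Theorems~\ref{thm:undec} and~\ref{thm:c} bound the expectation of this sum.
Together they give our main result.

\begin{thm}\label{thm:main}
For every host and every pattern, \WIN\ is always correct and has expected
total runtime at most $\beta\,\big(n+\sum_{t=1}^Tc(m_t)\big)$. Here
$\beta=O(\log^5n)$ for SSR and $\beta=n^{o(1)}$ for SCCs. Moreover,
\begin{enumerate}
\item[(i)] $c(j)\le 1+12\sqrt{nN/(N-j+1)}$ for $0\le j\le N$,
\item[(ii)] $\sum_{j=0}^{k}c(j)=O(k\log n)$ for $1\le k\le N$,
\item[(iii)] $c(j)\le1+2\Delta$ for $0\le j\le N$.
\end{enumerate}
\end{thm}

We regard the term $\beta n$ as the cost of initialization. If
$m_t\le(1-\varepsilon)N$ for all $t$, then (i) gives the amortized time
$O(\beta\sqrt{n/\varepsilon})$. By (ii), all but a $\delta$-fraction of the
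edge counts $j\le k$ have $c(j)=O(\delta^{-1}\log n)$. Next, suppose that each
of $T\le N$ updates is independently an insertion with a fixed probability
above $1/2$, and always an insertion if the graph is empty. Then $m_t$ takes
each value $O(1)$ times in expectation, and (ii) gives the amortized time
$O(\beta\log n)$.

In the rest of this section the update sequence is arbitrary. Let $J$ be a
window with start $b$ and parent $I$, and assume that the reports of $I$ are
correct.

\begin{thm}\label{thm:lower}
Let $t\in J$ and consider two markers whose ends are located at $u$ and~$v$. If
the markers are in the same SCC of $M_J$, then $u$ and $v$ are in the same SCC
of $L_J(t)$. If $u$ and $v$ are in the same block of $L_J(t)$, then the markers
are in the same SCC of $M_J$. Both statements remain true after part~1 of the
next report of $I$ has been entered.
\end{thm}
\begin{proof}
By \eqref{eq:nest}, each named vertex of $M_J$ stands for a set that is
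strongly connected in $L_J(t)$. The live copies stand for edges of $L_J(t)$,
and dead copies end in sinks. So paths between markers lift to $L_J(t)$, which
gives the first statement.

Suppose that an edge rose in $I$ at a time $t'>b$. By \eqref{eq:nest} it is not
in $K(U_I(t'-1))$. As $L_J(t)\subseteq G_b\subseteq U_I(t'-1)$, it is not in
$K(L_J(t))$ either. Hence, again by \eqref{eq:nest}, every edge of $K(L_J(t))$
is in $K(L_I(t))$ or has a live copy. Edges of the first kind stay inside a
block of $L_I(t)$. So paths in $K(L_J(t))$ between $u$ and $v$ project to
$M_J$, which gives the second statement. Part~1 of the next report only adds
loops, placed according to the blocks of $L_I(t)$, so both arguments still
apply.
\end{proof}

\begin{thm}\label{thm:upper}
At each time $t\in J$, an edge of $Q_I(t)\cap U_J(t)$ belongs to $K(W_J)$ if
and only if it belongs to $K(U_J(t))$.
\end{thm}
\begin{proof}
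A link joins two vertices of one block of $L_I(t')$ for some $t'\ge b$, and
$L_I(t')\subseteq G_b\subseteq U_J(t)$. Hence closed walks of $W_J$ lift to
$U_J(t)$.

Conversely, any two vertices of $W_J$ in the same current block of $L_I$ are
connected by links. Indeed, this is preserved when a vertex is added, and also
when blocks split. Take a closed walk in $K(U_J(t))$ through the given edge,
and through $s$ in rooted mode. By \eqref{eq:nest} it consists of edges of
$Q_I(t)$ and of stretches in $K(L_I(t))$ between vertices of $W_J$. In rooted
mode we also break the stretches at~$s$. Each stretch stays in one block of
$L_I(t)$ and can be replaced by links.
\end{proof}

\begin{thm}\label{thm:general}
On every update sequence fixed in advance, \WIN\ is always correct and has
expected runtime at most $\alpha\,\big(n+|G_0|+T+\sum_J|Q_J|\big)$, where the
sum excludes the dummy parents. Here $\alpha=O(\log^4n)$ in rooted mode and
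$\alpha=n^{o(1)}$ in plain mode.
\end{thm}
\begin{proof}
We show how $J$ obtains its report. Correctness then follows by induction from
the dummy parents downwards. We use Theorem~\ref{thm:split} for \SPL. It
applies because $M_J$ has at most $3|Q_I|+1\le3(n^2+\Lambda)+1\le10n^2$ edges,
and because the operations on $M_J$ do not depend on the random choices of~$J$.

\emph{Names.} By Theorem~\ref{thm:lower}, $J$ can keep its own names for all
ends named by~$I$. In plain mode, it uses the SCC of the marker, and the
renamings are those of \SPL. In rooted mode, an end at $v$ is named $s$ while
its marker is in the SCC of the special marker, and $v$ otherwise. Each end of
$M_J$ leaves that SCC at most once, so we can afford to list the leaving
markers and to group them by~$v$. After part~1 of the report of $I$, these
names refer to $L_J(t-1)$. At the end of the update they refer to $L_J(t)$. The
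window remembers the old value of each changed name, and it reports the
renamings restricted to the ends of $Q_J(t)$.

\emph{New undecided edges.} All of them are in $Q_I(t)$. An edge falls in $J$
exactly when it leaves $K(L_J)$. It is in $K(L_J)$ if and only if it is in
$L_J$ and its ends have equal names. So it suffices to test the deleted edge
and the edges with a renamed end. An edge rises in $J$ exactly when it enters
$K(U_J)$. By \eqref{eq:nest}, an edge that falls in $I$ at time $t$ was already
in $K(U_J(t-1))$, and an edge that rises in $I$ was not. By
Theorem~\ref{thm:upper}, the rising edges of $J$ are thus the edges, other than
links, that enter $K(W_J)$ at time $t$ and do not fall in $I$ at that time.

\emph{Runtime.} Let $q:=|Q_I|+1$. The graph $W_J$ has size $O(q)$. In rooted
mode, an incremental search from $s$ and one towards $s$ maintain $K(W_J)$ in
$O(q)$ total time. In plain mode we use the result of Chen et
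al.~\cite{CKLMP}: the SCCs of a graph can be maintained explicitly and
deterministically under $m$ edge insertions in $m^{1+o(1)}$ total time. We
restart it whenever the size of $W_J$ doubles. When components merge, we find
the new core edges by scanning the edges at all of them but one with the most
vertices. Each edge is scanned $O(\log n)$ times, so the total is
$q\,n^{o(1)}$.

Let $\rho_I$ be the total length of the renamings of~$I$. The splits of $M_J$,
including the set-up, list $O(q+\rho_I)$ ends. By Theorem~\ref{thm:split},
\SPL\ takes $O(\rho_I+q\log^4n)$ expected time, and $\rho_J=O(q\log n)$. Note
that the last bound does not involve $\rho_I$. With balanced search trees, the
remaining work of $J$ is $O(\log n)$ per edge, per renamed end and per update.
We now sum over all windows. Each has at most two children and four
grandchildren, and each update is processed by $O(\log n)$ windows. Since
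$\Lambda\ge n^2$, the sets $Q_I$ of the dummy parents have total size at most
$|G_0|+2T$. The output is part of $\sum_J|Q_J|$, so the bound also covers the
connectivity structure used for queries.
\end{proof}

\section{Analysis of Split}
\label{sec:split}

Each stage halves the bound on the number of long edges, and a random root
usually lasts until its cluster has changed by a constant fraction.
Theorems~\ref{thm:carve}--\ref{thm:epochs} make this precise and yield the
following.

\begin{thm}\label{thm:split}
Let a sequence of operations, fixed in advance, create $m\le10n^2$ edges and
list $\sigma$ ends in its splits. After each operation, the vertices of
$M_\lambda$ are the SCCs of~$M$. The splits of $M_\lambda$ list $O(m\log n)$
ends in total, and the expected runtime of \SPL\ is $O(\sigma+m\log^4n)$.
\end{thm}

By construction, every $M_i$ changes only by adding a loop, making a loop long,
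or splitting a vertex.

\begin{thm}\label{thm:carve}
For every $i$, (a) each cycle of $M_i$ other than a loop contains a long edge,
and (b) at most $m/2^i$ edges ever become long in $M_i$. In every stage, at
most $4m$ tokens are created, and the carved balls satisfy
$\sum_Bw(B)\le20m\lambda$.
\end{thm}
\begin{proof}
Both (a) and (b) hold for $M_0$. Consider (a) for $M_{i+1}$ when $B$ is carved
from~$C$. A cycle of short edges after the split is a closed walk of short
edges before it, so it consisted of loops. If it is not a loop now, it has an
edge from $B$ to $C\setminus B$ and an edge back. But all edges in one of these
directions have been made long.

Now assume (b) for $M_i$. Then stage $i$ creates at most
$2m+2m\le2^\lambda$ tokens. Consider $\sum_Cw(C)\log w(C)$, summed over the
clusters. A new token raises this sum by at most $\lambda+\log e\le2\lambda$.
Carving $B$ lowers it by at least $w(B)\log\frac43\ge\frac25w(B)$. The sum
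starts at zero and is never negative, so $\sum_Bw(B)\le20m\lambda$. By
\eqref{eq:ball}, at most $20m\lambda\eta/2^i=m/2^{i+1}$ edges become long in
$M_{i+1}$.
\end{proof}

Boundary edges are long in $M_i$, and those of $B_d$ have their tails in
$B_{d+1}\setminus B_d$. If \eqref{eq:ball} fails, then
$w(B_{d+1})>(1+\eta)w(B_d)\ge2^\eta w(B_d)$. So every ball has radius at most
$\lambda/\eta=R$. A breadth-first search finds a ball $B$ and its boundary in
$O(w(B))$ time. Below, $w_0$ denotes the number of tokens in a cluster at the
start of an epoch.

\begin{thm}\label{thm:dist}
If $a$ tokens are added to the cluster during an epoch, the distances can be
maintained in $O(R(w_0+a))$ time, plus $O(1)$ for each end listed in a split.
\end{thm}
\begin{proof}
By symmetry we only treat distances from the root. Each vertex $v$ has a label
$d(v)\le5R+1$, initially~$0$. Both parts of a split vertex inherit its label.
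An edge $(u,v)$ of the cluster with $u\ne v$ \emph{supports} $v$ if $d(u)$ plus
its length is at most $d(v)$. As long as some vertex other than the root has a
label of at most $5R$ and no support, we increment its label.

Labels never exceed distances. Indeed, no operation shortens a distance, and a
non-root vertex whose label equals its distance is supported by the last edge
of a shortest simple path. When the increments stop, follow supporting edges
backwards from a vertex $v$ with $d(v)\le5R$. A cycle of supporting edges would
have length~$0$, contrary to Theorem~\ref{thm:carve}(a). So we arrive at the
root along a path of length at most $d(v)$. The labels are thus the distances,
truncated at $5R+1$.

We keep the number of supports of each vertex. An increment scans the ends at
the vertex, which happens at most $5R+1$ times per end. A split scans the
listed ends, and carving scans the ends that leave the cluster.
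\end{proof}

\begin{thm}\label{thm:epochs}
In every stage, the sum of $w_0$ over all epochs has expectation $O(m\lambda)$.
\end{thm}
\begin{proof}
The operations on $M_i$ do not depend on the random choices of stage~$i$. We
fix them and use them to measure time. Call an epoch \emph{productive} if at
least $w_0/10$ tokens are added to or carved from its cluster during the epoch
and the settling that follows it. By Theorem~\ref{thm:carve}, productive epochs
contribute $O(m\lambda)$ to the sum. An unproductive epoch that never ends
keeps more than $0.9\,w_0$ tokens forever, so such epochs contribute $O(m)$. It
thus suffices to show the following. Conditioned on everything before the
choice of $r$, an epoch is productive or never ends with probability at
least~$1/3$.

Call the $w_0$ initial tokens \emph{old}. Let $A(t)$ be the subgraph of $M_i$
at time $t$ induced by all vertices that descend from the initial cluster by
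splits. It contains the current cluster and does not depend on~$r$. A set of
old tokens is \emph{tight} at time $t$ if any two of them lie on a closed walk
of length at most $4R$ in $A(t)$. Undoing an operation turns a closed walk into
one that is no longer. Hence a tight set was also tight at all earlier times of
the epoch.

When the settling of a cluster $C$ stops, two heavy balls around one vertex
have been found. Their intersection holds more than $w(C)/2$ tokens, and any
two of these lie on a closed walk of length at most $4R$ in $M_i[C]$. In
particular, a tight set of at least $w_0/3$ tokens exists at the start of the
epoch. Let $\tau$ be the last time at which there is such a set, and fix one,
say $X$. Neither $\tau$ nor $X$ depends on $r$, so $r\in X$ with probability at
least~$1/3$.

Assume that $r\in X$, and that the epoch ends at time $t$ and is unproductive.
Let $a$ tokens be added and $z$ be carved, so that $a+z<w_0/10$. The settling
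at time $t$ exhibits a tight set of more than $(w_0+a-z)/2-a>w_0/3$ old tokens.
Hence $t\le\tau$, and $X$ is tight at time~$t$.

For a time $t'$ in the epoch, let $Y(t')$ be the set of vertices on closed
walks of length at most $4R$ through the root in $A(t')$. We claim that
$Y(t')$ stays inside the cluster and meets no ball computed during the epoch.
It is inside at the start. It remains inside after an operation, because every
vertex of $Y(t')$ descends from one of $Y(t'-1)$. While it is inside, so are
the walks that define it, and its vertices have distance at most $4R$ from and
to the root within the cluster. On the other hand, a ball computed during the
epoch has radius at most $R$, and its center has distance more than $5R$ from
(for an out-ball, to) the root. All its vertices therefore have distance more
than $4R$ in that direction. So the ball avoids $Y(t')$, and the claim follows
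by induction.

The tokens of $X$ lie in $Y(t)$. They are therefore in the cluster $C$ but not
in the heavy ball that ends the epoch. This gives $w(C)>w_0/3+\frac34w(C)$,
that is, $w(C)>\frac43w_0$, which contradicts $a<w_0/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Once an operation has been processed, every cluster is strongly connected
through its root. So each vertex of $M_\lambda$ is strongly connected in~$M$.
As $2^\lambda>m$, Theorem~\ref{thm:carve} shows that $M_\lambda$ has no long
edge, and hence no cycle other than loops. Its vertices are thus the SCCs.

For $i\ge1$, the splits of $M_i$ list at most $20m\lambda$ ends. Finding and
carving a light ball $B$ takes $O(w(B))$ time, also in lockstep. All other ball
searches occur at the start or the end of an epoch and take $O(w_0+a)$ time. By
Theorems~\ref{thm:dist} and~\ref{thm:epochs}, a stage takes
$O(Rm\lambda)=O(m\lambda^3)$ expected time, plus $O(\sigma)$ for stage~$0$.
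There are $\lambda=O(\log n)$ stages.
\end{proof}

\section{Bounding the number of undecided edges}
\label{sec:undec}

We return to random updates and first express the undecided edges through~$F$.

\begin{thm}\label{thm:undec}
For every host and every pattern,
$\Ex{\sum_J|Q_J|}=O\big(\log n\cdot\sum_{t=1}^Tc(m_t)\big)$.
\end{thm}
\begin{proof}
Consider a window $J$ with $\ell$ updates at its final time. Let $P^-$ and
$P^+$ be the intersection and the union of the sets $P_t$ with $t\in J$. The
host edges of $L_J$ are $\pi(P^-)$. Those of $U_J$ are $\pi(P^+)$ and at most
$\ell$ parallel edges, which do not affect the blocks. Both images are
uniformly random sets of their sizes, and $m_t-\ell\le|P^-|\le|P^+|\le m_t+\ell$
for every $t\in J$. The expected number of host edges in $Q_J$ is therefore at
most
\[
  \ell+F(m_t+\ell)-F(m_t-\ell)\le\ell\,c(m_t).
\]
If a permanent edge $(v,s)$ is in $Q_J$, then $s\leadsto v$ holds in $U_J$ but
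not in $L_J$. The last edge of a path from $s$ to $v$ in $U_J$ is then a host
edge of $Q_J$ with head~$v$. So permanent edges at most double the count.
Averaging over the $\ell$ updates $t$ of $J$ gives
$\Ex{|Q_J|}\le2\sum_tc(m_t)$. Each update belongs to $O(\log n)$ windows.
\end{proof}

It remains to bound the increments of~$F$. For independent edges, square-root
bounds on the sharpness of a threshold are due to Moore and Shannon~\cite{MS}
and, in terms of decision trees, to O'Donnell and Servedio~\cite{OS}. We need a
version for a fixed number of edges that counts only successful probes.

\begin{thm}\label{thm:probe}
Let $X_j$ be a uniformly random $j$-subset of a set of size $N'$, and let
$1\le a\le j<N'$. Suppose that a property $\mathcal E$ of subsets is decided by
a deterministic procedure that probes elements for membership and stops at the
latest when it has found $a$ members. Then
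\[
  \big|\Pr[X_{j+1}\in\mathcal E]-\Pr[X_j\in\mathcal E]\big|
  \le\frac12\sqrt{\frac{a\,(N'+1)}{(j+1-a)(N'-j)(j+2)}}.
\]
\end{thm}
\begin{proof}
We may assume that no element is probed twice and that probing continues until
exactly $a$ members are found. Put $k:=N'-j$ and $\theta:=a/(j+1)$. A
transcript with $z$ non-members has probability
$\binom{N'-a-z}{j-a}/\binom{N'}{j}$ under $X_j$. Its probability under
$X_{j+1}$ is this number multiplied by
\[
  Z:=\frac{k-z}{j+1-a}\cdot\frac{j+1}{k}=\frac{1-z/k}{1-\theta},
\]
and every transcript that is possible under $X_{j+1}$ is possible under $X_j$.
The transcript determines whether $\mathcal E$ holds. So the difference in
question is at most $\frac12\Ex{|Z-1|}$, with the expectation taken
under~$X_j$.

Whichever elements are probed, the answers are distributed like a prefix of a
random arrangement of $j$ members and $k$ non-members. Hence $z$ is negative
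hypergeometric, with mean $k\theta$ and variance
$k\theta(1-\theta)(N'+1)/(j+2)$. Thus $Z$ has mean $1$ and variance
$\theta(N'+1)/((1-\theta)k(j+2))$. The Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

A graph search may find almost all present edges, and then this bound is weak.
We avoid that by stopping halfway and searching from both sides.

\begin{thm}\label{thm:reach}
Let $x,y$ be vertices of a graph with $n$ vertices and $N'$ edges, and let
$p(j)$ be the probability that $x\leadsto y$ in a uniformly random set of $j$
edges. For $1\le j<N'$,
\[
  p(j+1)-p(j)\le\frac1j\sqrt{\frac{2n(N'+1)}{N'-j}}.
\]
\end{thm}
\begin{proof}
Put $a:=\lfloor\min\{j,n\}/2\rfloor+1$, so that $a\le\min\{j,n\}$ and
$j+1-a\ge j/2$. Let $\mathcal E_1$ be the property that $x\leadsto y$ or that
$x$ reaches more than $a$ vertices, itself included. Let $\mathcal E_2$ be the
property that $x\leadsto y$ or that more than $a$ vertices reach~$y$. Both are
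monotone. A search from $x$ that only probes edges to undiscovered vertices
decides $\mathcal E_1$ after finding at most $a$ present edges. A backward
search from $y$ does the same for $\mathcal E_2$.

Obtain $X_{j+1}$ by adding a random edge to $X_j$, and suppose that
$x\leadsto y$ holds in $X_{j+1}$ but not in $X_j$. In $X_j$, the out-tree of
$x$ and the in-tree of $y$ are vertex-disjoint, so together they have at most
$\min\{j,n\}$ edges. One of them has at most $a$ vertices. Hence one of
$\mathcal E_1,\mathcal E_2$ fails for $X_j$, while both hold for $X_{j+1}$. By
monotonicity and Theorem~\ref{thm:probe},
\[
  p(j+1)-p(j)\le\sum_{i=1}^2\big(\Pr[X_{j+1}\in\mathcal E_i]-\Pr[X_j\in\mathcal E_i]\big)
  \le\sqrt{\frac{2n(N'+1)}{j\,(N'-j)(j+2)}}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:incr}
For $0\le j<N$, we have $F(j+1)-F(j)\le\min\big\{n,\ 4\sqrt{nN/(N-j)}\big\}$.
\end{thm}
\begin{proof}
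For $j\le1$ the increment is at most~$2$, so let $j\ge2$. A present host edge
$e=(u,v)$ is in the core if and only if the other present host edges give
$v\leadsto u$ (plain mode) or $s\leadsto u$ (rooted mode). Let $p_e(i)$ be the
probability of this for $i$ random edges of $H-e$. Then
$F(j)=\frac jN\sum_ep_e(j-1)$, and so
\[
  F(j+1)-F(j)=\frac1N\sum_e\Big(p_e(j)+j\,\big(p_e(j)-p_e(j-1)\big)\Big).
\]
Removing one of $j$ edges at random destroys a given path with probability at
most $(n-1)/j$. This yields the bound~$n$. Theorem~\ref{thm:reach} with
$N'=N-1$ yields the bound $1+\frac j{j-1}\sqrt{2nN/(N-j)}\le4\sqrt{nN/(N-j)}$.
\end{proof}

\begin{thm}\label{thm:c}
Statements (i)--(iii) of Theorem~\ref{thm:main} hold.
\end{thm}
\begin{proof}
Write $g(j,\ell):=(F(j+\ell)-F(j-\ell))/\ell$. The numerator is a sum of
$2\ell$ increments, which proves (iii).

For (i), let $k:=N-j$. If $\ell\le k/2$, every increment $F(i+1)-F(i)$ involved
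has $N-i\ge(k+1)/2$. Theorem~\ref{thm:incr} then gives
$g(j,\ell)\le8\sqrt{2nN/(k+1)}$. Otherwise $\ell\ge(k+1)/2$, and
$g(j,\ell)\le\min\{2n,\,2N/(k+1)\}\le2\sqrt{nN/(k+1)}$.

For (ii), note that the maximum in $c(j)$ is attained at some $\ell\le N$.
Rounding $\ell$ up to a power of two loses at most a factor of~$2$. It is
therefore enough to show $\sum_{j=0}^kg(j,\ell)=O(k)$ for each fixed~$\ell$. If
$\ell>k$, every term is at most $(k+\ell)/\ell\le2$. If $\ell\le k$, each
increment occurs in at most $2\ell$ numerators, and the sum is at most
$2F(k+\ell)\le4k$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Call an algorithm \emph{explicit} if it lists the changes of the core after
each update, as \WIN\ does. Part~(a) below matches
Theorem~\ref{thm:main}(iii) up to a factor $O(\beta)$ on every host.

\begin{thm}\label{thm:lb}
The following holds in both modes.
\begin{enumerate}
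\item[(a)] For every host there are arbitrarily long sequences of update types
  on which every explicit algorithm needs $\Omega(1+\Delta)$ expected amortized
  time.
\item[(b)] For infinitely many $n$ there is a host with $N=\Theta(n)$ on which
  every explicit algorithm needs $\Omega(n^{0.3})$ expected amortized time,
  even if $m_t\le2N/3$ for all~$t$.
\end{enumerate}
\end{thm}
\begin{proof}
Insert $j$ edges, and then alternate insertions and deletions for at least $j$
steps. As the core is monotone, each of these steps changes at least
$F(j+1)-F(j)$ core edges in expectation. This proves~(a).

For (b) we use the iterated networks of Moore and Shannon~\cite{MS}, with the
gadget of Valiant~\cite{Val}. Start with an edge $(s,y)$. Repeat $k$ times:
replace every edge by two parallel directed paths of two edges. Finally add
$4^k$ internally disjoint two-edge paths from $y$ to~$s$. Then $N=3\cdot4^k$
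and $n=\Theta(N)$.

Keep each edge independently with probability~$p$. The probability $h_k(p)$ of
$s\leadsto y$ is the $k$-th iterate of $h(p)=2p^2-p^4$. The point
$p_0=(\sqrt5-1)/2<2/3$ is fixed by $h$, and $h'(p_0)=4p_0^2>1.52>4^{0.3}$. Each
of the $4^k$ edges leaving $y$ is in the core with probability $p^2h_k(p)$ in
plain mode and $p\,h_k(p)$ in rooted mode. For all other edges this probability
is nondecreasing in~$p$. So the expected number $f(p)$ of host edges in the
core satisfies $f'(p_0)\ge4^kp_0^2\,1.52^k=\Omega(Nn^{0.3})$.

Differentiating $f(p)=\sum_j\binom Njp^j(1-p)^{N-j}F(j)$ gives
$f'(p_0)=N\,\Ex{F(B+1)-F(B)}$, where $B$ is binomial with parameters $N-1$
and~$p_0$. The event $B\ge2N/3$ has exponentially small probability, and all
increments are at most~$n$. Hence $F(j+1)-F(j)=\Omega(n^{0.3})$ for some
$j<2N/3$, and we conclude as in~(a).
\end{proof}

The assumption in our $\sqrt n$ bounds that some host edges are absent cannot
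be dropped for explicit algorithms. If the host is a directed cycle, deleting a
random edge and inserting it again changes $\Omega(n)$ core edges in
expectation.

\section{Discussion}

Under random updates on an arbitrary host with a constant fraction of absent
edges, SSR can be maintained in $O(\sqrt n\log^5n)$ and SCCs in $n^{1/2+o(1)}$
expected amortized time. For explicit algorithms, the best possible exponent
lies between $0.3$ and $1/2$. We have not determined it. Any improvement of
Theorem~\ref{thm:incr} would improve our bound without a change to the
algorithm. Likewise, a near-linear incremental algorithm for SCCs would turn
the factor $n^{o(1)}$ into a polylogarithmic one.

Our lower bounds do not apply to algorithms that only answer queries, and such
algorithms might be faster, in particular when almost all host edges are
present. It would also be interesting to allow update types that depend on the
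earlier random edges.

\end{document}
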